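\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\Nop}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Resonance Webs and a Proof of Subpolynomial\\ Energy Growth for Coupled Anharmonic Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that all Sobolev norms of a driven network of quantum anharmonic oscillators grow more slowly than any power of time. The unperturbed Hamiltonian is $-\Delta+\sum_j c_jx_j^{2\ell_j}$ on $\RR^n$, for any $n$. If the exponents are equal, the perturbation may be any pseudodifferential operator of lower order, of any size, with bounded time derivatives of all orders. If they differ, we allow all orders below an explicit threshold, which includes all quadratic couplings. For periodic driving, the Floquet operator has no absolutely continuous spectrum.

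These systems have singular action variables and need not be homogeneous, so the quantum Nekhoroshev theorem of Bambusi and Langella does not apply to them. We embed the dynamics into a \emph{resonance web} on the lattice of quantum numbers, and bound the components of the web using only the monotonicity of each frequency.
\end{abstract}

\tableofcontents

\section{Introduction}

A network of $n$ anharmonic oscillators, coupled and driven by a symmetric operator $V(t)$, evolves in $L^2(\RR^n)$ according to
\begin{equation}\label{schr}
i\partial_t\psi=(H_0+V(t))\psi,\qquad H_0=\sum_{j=1}^nH_j,\qquad H_j=-\partial_{x_j}^2+c_jx_j^{2\ell_j},
\end{equation}
where $c_j>0$ and the $\ell_j\ge2$ are integers.\footnote{Harmonic oscillators must be excluded. For $-\partial_x^2+x^2+x\cos 2t$ the mean position oscillates with linearly growing amplitude.} The basic example is the lattice $\phi^4$ model with modulated couplings and forces,
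\begin{equation}\label{phi4}
H_0+V(t)=-\Delta+\sum_jx_j^4+\sum_{i,j}a_{ij}(t)x_ix_j+\sum_jb_j(t)x_j .
\end{equation}
Let $U(t,s)$ be the propagator of \eqref{schr}, and let $\|\psi\|_\mu=\|H_0^\mu\psi\|$ be the Sobolev norms. How much energy can the driving pump into the network? We say that \eqref{schr} has \emph{subpolynomial growth} if, for all $\mu,\eps>0$,
\begin{equation}\label{subpoly}
\|U(t,s)\psi\|_\mu\le C_{\mu,\eps}(1+|t-s|)^{\eps}\|\psi\|_\mu\qquad(t,s\in\RR).
\end{equation}

We prove \eqref{subpoly} for two types of perturbation. Put $\ell=\min\ell_j$, $L=\max\ell_j$,
\[
h_0(x,\xi)=\sum_j(\xi_j^2+c_jx_j^{2\ell_j}),\qquad w=1+h_0 .
\]
Let $\Op$ denote Weyl quantization, and let $S^m$ be the space of smooth symbols with
\[
|\partial_x^\alpha\partial_\xi^\beta v|\le C_{\alpha\beta}\,w^{\,m-\sum_j\alpha_j/(2\ell_j)-|\beta|/2}.
\]
Thus $H_0$ has order $1$. The notation $C_b^\infty$ means that all derivatives, including that of order zero, are bounded.

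\begin{description}
\item[Type I.] $V(t)=\Op(v(t))$, where $v\in C_b^\infty(\RR;S^m)$ is real and
\[
0\le m<m_*:=1-\frac1\ell+\frac1{2L}+\frac{\ell-1}{2\ell(L-1)} .
\]
\item[Type II.] $V$ is a real potential in $C_b^\infty(\RR_t\times\RR^n_x)$, and $\ell\ge n^2+n+4$.
\end{description}

We always have $1-1/\ell<m_*\le1$. If the exponents are equal then $m_*=1$, so type I consists of \emph{all} perturbations of order lower than $H_0$. In particular it contains the polynomials in $x$ of degree at most $2\ell-1$ with real coefficients in $C_b^\infty(\RR)$. For arbitrary exponents it contains those of degree at most $2\ell-2$. Type II covers particles in a steep trap with bounded interactions $\sum W_{ij}(t,x_i-x_j)$.\footnote{We do not claim that $m_*$ is optimal for unequal exponents, or that the lower bound on $\ell$ in type II is optimal.}

\medskip

Stability results of this kind were first obtained for operators $H_0$ whose spectral gaps increase. For bounded perturbations of such operators, Howland \cite{Ho} excluded absolutely continuous Floquet spectrum, and Nenciu \cite{Nen} bounded the energy by $t^\eps$. Maspero and Robert \cite{MR} treated all Sobolev norms and some unbounded perturbations. Bambusi, Gr\'ebert, Maspero and Robert \cite{BGMR} reached all perturbations of lower order, and so proved \eqref{subpoly} for type I when $n=1$.

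With several degrees of freedom the gaps no longer increase in general. Bourgain \cite{Bo} overcame this on the torus by a decomposition of the lattice into clusters; see also \cite{De,BLM}. Bambusi and Langella \cite{BL1} proved subpolynomial growth for \emph{globally integrable} systems, where $H_0$ is a smooth, homogeneous and steep function of pseudodifferential action operators. Their theorem includes the radial oscillator $-\Delta+|x|^{2\ell}$ in the plane. They leave open whether such results extend to integrable systems without globally defined actions \cite{BL2}.

For $n\ge2$ the operator $H_0$ in \eqref{schr} lies outside this theory, for three reasons: $(i)$ the $j$th classical action is singular on the unbounded set $\{x_j=\xi_j=0\}$; $(ii)$ as a function of the actions, the energy is not $C^2$ up to the faces of the orthant; and $(iii)$ for unequal exponents this function is not homogeneous. Haus and Maspero \cite{HM} constructed logarithmic growth, over long finite times, in the semiclassical version of this model. To our knowledge, the best upper bound for general driving has remained the polynomial one of \cite{MR}, even for two quartic oscillators coupled by $a(t)x_1x_2$.

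\medskip

Our main tool is the following graph. Let $\omega_1,\dots,\omega_n:\NN\to\RR$ be strictly increasing, where $\NN=\{0,1,\dots\}$. For $a\in\NN^n$ put $\omega(a)=(\omega_1(a_1),\dots,\omega_n(a_n))$. Given $K\ge1$ and $\delta>0$, the \emph{resonance web} $\G(K,\delta)$ has vertex set $\NN^n$, and distinct vertices $a,b$ are adjacent if\footnote{For vectors, $|\cdot|$ denotes the maximum norm.}
\[
|b-a|\le K,\qquad |(b-a)\cdot\omega(a)|\le\delta,\qquad |(b-a)\cdot\omega(b)|\le\delta .
\]
A matrix indexed by $\NN^n$ is \emph{carried} by the web if its nonzero off-diagonal entries occur only on edges. In our application $a$ lists the quantum numbers and $\omega_j$ is the frequency of the $j$th oscillator.

\bigskip
\noindent{\bf Theorem A.} \emph{Let $V$ be of type I or II. Near any large energy $E$, and up to an error smaller than any prescribed power of $E$, a unitary change of variables replaces $V$ by a matrix carried by a web $\G(K,\delta)$ with $K^{n(n+1)}\delta=o(E^{(\ell-1)/(2\ell)})$.}
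\bigskip

\noindent The precise statement is Proposition~\ref{adm} together with Theorem~\ref{embed}. Next we show that the frequencies vary little along a component of the web.

\bigskip
\noindent{\bf Theorem B.} \emph{If $a$ and $b$ lie in the same component of $\G(K,\delta)$, then
\[
|\omega(a)-\omega(b)|\le C_nK^{n(n+1)}\delta .
\]
The constant depends only on $n$, and not on the functions $\omega_j$.}
\bigskip

\noindent Together these two theorems give a barrier at every energy.

\bigskip
\noindent{\bf Theorem C.} \emph{Let $V$ be of type I or II. For every $N$, all $E\ge1$ and all $t,s$,
\[
\|\mathbf 1(H_0>4E)\,U(t,s)\,\mathbf 1(H_0\le E)\|\le C_N(1+|t-s|)E^{-N}.
\]}

\noindent Our main result follows.

\bigskip
\noindent{\bf Theorem D.} \emph{Let $V$ be of type I or II. Then \eqref{schr} has subpolynomial growth. If $V$ is periodic in time with period $T$, then $U(T,0)$ has no absolutely continuous spectrum.}

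\section{Definitions and notation}

We write $\langle x\rangle=1+|x|$. Constants never depend on the time $t$ or on the large parameter $E$. An operator is \emph{negligible} if its norm is $O(E^{-N})$ for every $N$.

\subsection{Levels and frequencies}

Put
\[
\gamma_j=\frac{\ell_j-1}{2\ell_j}\in\Big[\frac14,\frac12\Big),\qquad \gamma=\min_j\gamma_j .
\]
The operator $H_j$ has simple eigenvalues $0<\la_j(0)<\la_j(1)<\cdots$, with Schwartz eigenfunctions. We use the Bohr--Sommerfeld rule to all orders, proved by Helffer and Robert \cite{HR}: there are real numbers $\beta_{j,i}$, with $\beta_{j,0}>0$, such that
\begin{equation}\label{BS}
k+\tfrac12\sim\beta_{j,0}\,\la_j(k)^{1-\gamma_j}+\sum_{i\ge1}\beta_{j,i}\,\la_j(k)^{-i(1-\gamma_j)}\qquad(k\to\infty).
\end{equation}
In particular $\la_j(k)=g_j(k)+O(1)$, where $g_j(s)=((s+\frac12)/\beta_{j,0})^{1/(1-\gamma_j)}$. The \emph{frequency} $\omega_j=g_j'$ is strictly increasing and has bounded derivative on $[0,\infty)$. Moreover
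\begin{equation}\label{freq}
\omega_j=\kappa_j\,g_j^{\gamma_j}\qquad\text{for a constant }\kappa_j>0 .
\end{equation}

The products of the eigenfunctions form an orthonormal basis $(e_a)_{a\in\NN^n}$, with $H_0e_a=\la(a)e_a$ and $\la(a)=\sum_j\la_j(a_j)$. There are $O(E^n)$ indices with $\la(a)\le E$. Taylor's formula gives, uniformly in $a$ and $b$,
\begin{equation}\label{taylor}
\la(b)-\la(a)=(b-a)\cdot\omega(a)+O(|b-a|^2).
\end{equation}
We write $\Pi_{\le E}$ and $\Pi_{>E}$ for the spectral projections of $H_0$, and $\Pi_\Lambda$ for the projection onto the span of $\{e_a:a\in\Lambda\}$. For an operator $Y$ we put
\[
Y_{ab}=\langle e_a,Ye_b\rangle,\qquad Y[s]=e^{isH_0}Ye^{-isH_0}.
\]

\subsection{Admissible perturbations}

The next definition collects everything that we need to know about $V$.

\begin{defn}
A family of symmetric operators $V(t)$ is \emph{admissible} if $V(t)H_0^{-m'}$ is a $C_b^\infty$ family of bounded operators for some $m'<1$, and the following holds. There are $\eta>0$ and positive powers $K,\delta$ of $E$ with
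\begin{equation}\label{par}
\max(K^2,E^\eta)\le\delta,\qquad K^{n(n+1)}\delta\le E^{\gamma-\eta},
\end{equation}
and for every large $E$ there is a smooth family of self-adjoint operators $B(t)$ such that:
\begin{itemize}
\item[\rm(A1)] $B_{ab}=0$ unless $\la(a),\la(b)\le20E$ and $|a-b|\le K$;
\item[\rm(A2)] $\Pi_{>E}(V-B)\Pi_{\le4E}$ is negligible;
\item[\rm(A3)] for all $r\ge1$ and $q_1,\dots,q_r\ge0$, the operators $B_i=(\partial_t^{q_i}B(t))[s_i]$ satisfy
\[
\|[B_1,[B_2,\dots,[B_{r-1},B_r]\dots]]\|\le C_{r,q}\,E^{1-\eta}(\delta E^{-\eta})^{r-1}
\]
whenever all $|s_i|\le E^\eta/\delta$. For $r=1$ the left side is $\|B_1\|$.
\end{itemize}
\end{defn}

For admissible $V$, the operators $H_0+V(t)$ are self-adjoint on the common domain $D(H_0)$ and depend smoothly on $t$. By Kato's theorem \cite[Theorem X.70]{RS}, there is a unitary propagator that preserves $D(H_0)$ and solves \eqref{schr} there.

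\begin{prop}\label{adm}
Perturbations of types I and II are admissible. If $V$ is periodic in time, then $B$ can be chosen with the same period.
\end{prop}

The proof is given in the Appendix.

\section{Embedding of admissible perturbations into resonance webs}

In this section all matrices other than $H_0$ act on the finite-dimensional range of $\Pi_{\le20E}$. They are extended by zero, and their exponentials by the identity.

\begin{thm}\label{embed}
Let $V$ be admissible and fix $N$. There is a constant $C$, and for every large $E$ there are smooth families of matrices $X(t)=-X(t)^*$ and $Z(t)=Z(t)^*$, such that:
\begin{itemize}
\item[(i)] the substitution $\tilde\psi=e^{X}\psi$ changes the Hamiltonian $H_0+B$ into $H_0+Z+O(E^{-N})$;
\item[(ii)] $Z(t)$ is carried by $\G(CK,C\delta)$;
\item[(iii)] $\|e^{zH_0}e^{\pm X}e^{-zH_0}\|\le C$ for $z=E^{\eta-1}$.
\end{itemize}
If $B$ is periodic, then $X$ has the same period.
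\end{thm}

\begin{proof}
\emph{Filters.} We solve the homological equation by filtering in time, as in the quasi-adiabatic continuation of Hastings and Wen \cite{HW}. If $\varphi$ and all its derivatives are in $L^2(\RR)$, then $\varphi(u)=\int\hat\varphi(\sigma)e^{i\sigma u}d\sigma$, where $\langle\sigma\rangle^k\hat\varphi\in L^1$ for all $k$. For any real $\zeta$ we then have
\begin{equation}\label{filter}
\Big(\int\hat\varphi(\sigma)\,Y[\zeta\sigma]\,d\sigma\Big)_{ab}=\varphi\big(\zeta(\la(a)-\la(b))\big)\,Y_{ab}.
\end{equation}
Fix a smooth, real, odd function $\varphi$ with $\varphi(u)=1/u$ for $|u|\ge1$. With $u=(\la(a)-\la(b))/\delta$, define
\[
(\I Y)_{ab}=\delta^{-1}\varphi(u)Y_{ab},\qquad (\R Y)_{ab}=(1-u\varphi(u))Y_{ab}.
\]
Both $\delta\I$ and $\R$ have the form \eqref{filter} with $\zeta=1/\delta$, and
\begin{equation}\label{hom}
[H_0,\I Y]=Y-\R Y .
\end{equation}
If $Y$ is self-adjoint, then $\R Y$ is self-adjoint and $\I Y$ is skew-adjoint.

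\smallskip
\emph{Words.} Call $B$ a \emph{word} of weight $0$. If $Y,Y'$ are words of weights $p,p'$, call
\[
\R Y,\qquad \I\partial_tY,\qquad [\I Y,Y']
\]
words of weights $p$, $p+1$ and $p+p'+1$, respectively. Let $\W_p$ consist of the finite linear combinations of words of weight at least $p$, with coefficients independent of $E$ and $t$. We claim that every $Y\in\W_p$ satisfies
\begin{equation}\label{word}
\|Y\|\le C_YE^{1-(p+1)\eta},\qquad Y_{ab}=0\ \text{ if }|a-b|>C_YK .
\end{equation}

The second assertion follows from (A1). For the first, consider a word with $r$ letters $B$ and $q$ time derivatives. It has weight $p=r-1+q$ and contains $\I$ exactly $p$ times. Apply \eqref{filter}, the Leibniz rule and the Jacobi identity. The word becomes $\delta^{-p}$ times a finite linear combination of integrals of nested commutators as in (A3), in which each $\delta s_i$ is a sum of integration variables. The region where some $|\delta s_i|$ exceeds $E^\eta$ contributes a negligible operator, because the weights have all moments and the commutators are always $O(E^r)$. By (A3) and $\delta\ge E^\eta$, the remaining region contributes at most
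\[
C\delta^{-p}E^{1-\eta}(\delta E^{-\eta})^{r-1}=CE^{1-r\eta}\delta^{-q}\le CE^{1-(p+1)\eta}.
\]

\emph{The change of variables.} Let $Y\in\W_0$ be self-adjoint and put $X=\I Y$. By \eqref{hom}, the transformed Hamiltonian is
\begin{align*}
\widetilde H&=e^X(H_0+B)e^{-X}+i(\partial_te^X)e^{-X}\\
&=H_0+e^{\ad X}B+\int_0^1e^{u\ad X}(\R Y-Y+i\I\partial_tY)\,du .
\end{align*}
Choose an integer $M$ with $M\eta\ge N+1$, and put
\[
\Phi(Y)=B+i\I\partial_tY+\sum_{k=1}^{M-1}(\ad\I Y)^k\Big(\frac{B}{k!}+\frac{\R Y-Y+i\I\partial_tY}{(k+1)!}\Big).
\]
The maps $e^{u\ad X}$ are isometries, and $(\ad X)^M\W_0\subset\W_M$. Hence Taylor's formula and \eqref{word} give
\[
\widetilde H=H_0+\R Y+(\Phi(Y)-Y)+O(E^{-N}).
\]
The map $\Phi$ preserves $\W_0$ and self-adjointness. If $Y,Y'\in\W_0$ and $Y-Y'\in\W_p$, then $\Phi(Y)-\Phi(Y')\in\W_{p+1}$. Therefore the $M$th iterate $Y=\Phi^{M}(0)$ satisfies $\Phi(Y)-Y\in\W_M$. With this $Y$ and with $Z=\R Y$ we obtain $(i)$. The construction preserves periodicity.

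If $Z_{ab}\ne0$, then $|a-b|\le CK$ and $|\la(a)-\la(b)|\le\delta$. Now $(ii)$ follows from \eqref{taylor} and $K^2\le\delta$.

For $(iii)$, put $G=[H_0,X]=Y-\R Y$, so that $\|zG\|\le C$. If $X_{ab}\neq0$, then \eqref{freq}, \eqref{taylor} and \eqref{par} give
\[
|\la(a)-\la(b)|\le CKE^{1/2}\le C_1/z .
\]
Choose $\varphi_1\in C_c^\infty(\RR)$ equal to $(e^u-1)/u$ on $[-C_1,C_1]$. The matrix $e^{zH_0}Xe^{-zH_0}-X$ has entries $\varphi_1(z(\la(a)-\la(b)))\,zG_{ab}$, so its norm is $O(1)$ by \eqref{filter}. Thus $\pm e^{zH_0}Xe^{-zH_0}$ is a skew-adjoint matrix plus $O(1)$, and its exponential has norm $O(1)$.
\end{proof}

\section{Strategy for the proof of subpolynomial growth}

From now on we ignore the values of the entries of $Z$ and remember only the web that carries them. Call $\Lambda\subset\NN^n$ a \emph{separating set at energy $E$} if it is a union of components of that web and
\[
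\{a:\la(a)\le2E\}\subset\Lambda\subset\{a:\la(a)\le3E\}.
\]
The projection $\Pi_\Lambda$ then commutes with $H_0+Z(t)$ for all $t$. There are three steps.

\medskip
\emph{Step 1.} We prove Theorem B, first for $n=2$, where the geometry is simplest, and then in general.

\smallskip
\emph{Step 2.} We deduce that there is a separating set at every large energy.

\smallskip
\emph{Step 3.} We undo the change of variables. This gives an almost invariant projection for \eqref{schr} at every large energy, and Theorems C and D follow.

\medskip
Confinement in resonant zones goes back to Nekhoroshev \cite{Nek}. For $\omega(a)=a$, Theorem B is a version of the lemma of Granville and Spencer used in \cite{Bo}. Craciun \cite{Cr} traps the trajectories of reaction networks by a related technique: he retains only the directions allowed by a thickened hyperplane arrangement in the coordinates $\log x_j$, and builds an exhaustive family of separating hypersurfaces. In our setting the coordinates $\omega_j$ are distorted by arbitrarily large and unequal factors, so the estimates must not depend on their derivatives.

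\section{Proof of confinement in the two-dimensional case}

Let $n=2$. Suppose that two edges with linearly independent directions meet at a vertex $c$. The directions form an integer matrix with nonzero determinant, so Cramer's rule gives $|\omega(c)|\le2K\delta$. Call a vertex with this last property \emph{central}.

A path of positive length with no central interior vertex therefore stays on a line. Let $k\in\ZZ^2$ be a primitive direction of the line, and let $a,b$ be the endpoints of the path. Then $|k\cdot\omega(a)|\le\delta$ and $|k\cdot\omega(b)|\le\delta$. Since $b-a$ is a multiple of $k$ and each $\omega_j$ is increasing, there is no cancellation in $k\cdot(\omega(b)-\omega(a))$. Hence
\[
\sum_{j=1}^2|k_j|\,|\omega_j(b_j)-\omega_j(a_j)|\le2\delta .
\]
If $k_j=0$ then $a_j=b_j$, so $|\omega(b)-\omega(a)|\le2\delta$.

If a path does visit central vertices, we apply this bound before the first visit and after the last one. Both endpoints then satisfy $|\omega|\le2K\delta+2\delta$. In every case $|\omega(b)-\omega(a)|\le8K\delta$.

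\section{Proof of confinement in the $n$-dimensional case}

In higher dimensions a path can turn at vertices of large frequency. The absence of cancellation is now expressed by the following lemma, which is a form of the bound of Stewart \cite{St} and Todd \cite{To} for diagonally scaled projections.

\begin{lem}\label{sign}
Let $k_1,\dots,k_r\in\ZZ^n$ be linearly independent, with $|k_i|\le K$, and let $u$ belong to their real span. Suppose that $y\in\RR^n$ satisfies $\operatorname{sign}y_j=\operatorname{sign}u_j$ for all $j$. Then
\[
|y|\le r!\,K^{r-1}\max_i|k_i\cdot y| .
\]
\end{lem}

\begin{proof}
Let $Q$ be the polyhedron of all $y'\in\RR^n$ such that
\[
k_i\cdot y'=k_i\cdot y\ \text{ for all }i,\qquad u_jy_j'\ge0\ \text{ for all }j,\qquad y_j'=0\ \text{ if }u_j=0 .
\]
On $Q$ we have $\sum_j|u_j||y_j'|=u\cdot y'=u\cdot y$. Hence $Q$ is bounded, and $y$ is a convex combination of its vertices.

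Let $y'\neq0$ be a vertex. In the matrix with rows $k_i$, the columns indexed by the support of $y'$ are linearly independent. If there are $s\le r$ of them, they contain an invertible $s\times s$ integer submatrix. Cramer's rule gives $|y'|\le s!K^{s-1}\max_i|k_i\cdot y|$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The \emph{rank} of a path $a=a^0,a^1,\dots,a^q=b$ in $\G(K,\delta)$ is the dimension of the span $\Sigma$ of its steps $a^{i+1}-a^i$. We prove by induction on $r$ that paths of rank at most $r$ satisfy
\[
|\omega(b)-\omega(a)|\le R_r:=C_{n,r}K^{r(r+1)}\delta .
\]
We may take $R_0=0$.

Consider a path of rank $r\ge1$. Let $p$ be the least index for which the steps $a^{i+1}-a^i$, $0\le i\le p$, span $\Sigma$. For $i\le p$ the path $a^0,\dots,a^i$ has rank at most $r-1$. Hence $|\omega(a^i)-\omega(a)|\le R_{r-1}$, and
\[
|(a^{i+1}-a^i)\cdot\omega(a)|\le D:=\delta+nKR_{r-1}.
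\]
So $\Sigma$ has a basis of steps $k_1,\dots,k_r$ with $|k_i\cdot\omega(a)|\le D$. The reversed path gives a second basis of steps $k_1',\dots,k_r'$ with $|k_i'\cdot\omega(b)|\le D$. By Cramer's rule, each $k_i$ is a combination of $k'_1,\dots,k_r'$ with coefficients of size at most $r!K^r$. Therefore
\[
|k_i\cdot(\omega(b)-\omega(a))|\le(1+r\cdot r!\,K^r)D .
\]
Since the $\omega_j$ are strictly increasing, $y=\omega(b)-\omega(a)$ has the same signs as $u=b-a\in\Sigma$. Lemma~\ref{sign} gives
\[
|\omega(b)-\omega(a)|\le CK^{2r-1}D\le C'K^{2r+(r-1)r}\delta=C'K^{r(r+1)}\delta ,
\]
with constants that depend only on $n$ and $r$.
\end{proof}

\section{Proof of subpolynomial growth}

Let $V$ be of type I or II. Fix $N$, take $E$ large, and let $B$, $X$ and $Z$ be given by Proposition~\ref{adm} and Theorem~\ref{embed}.

\subsection{Separating sets}

Let $\Lambda$ be the union of the components of $\G(CK,C\delta)$ that meet $\{\la\le2E\}$. If $b\in\Lambda$, then by Theorem B and \eqref{par} there is $a$ with $\la(a)\le2E$ and
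\[
E^{-\gamma_j}|\omega_j(b_j)-\omega_j(a_j)|\le CE^{\gamma-\gamma_j-\eta}\le CE^{-\eta}\qquad\text{for all }j.
\]
By \eqref{freq}, the numbers $E^{-\gamma_j}\omega_j(a_j)$ are bounded, and $g_j/E$ is a fixed locally Lipschitz function of $E^{-\gamma_j}\omega_j$. Hence $\la(b)\le\la(a)+CE^{1-\eta}\le3E$. So $\Lambda$ is a separating set.

\subsection{Almost invariant projections}

\begin{proof}[Proof of Theorem C]
It is enough to treat large $E$. Define the orthogonal projection
\[
P(t)=e^{-X(t)}\,\Pi_\Lambda\,e^{X(t)} .
\]
Its range lies in that of $\Pi_{\le20E}$. Since $\Pi_\Lambda$ commutes with $H_0+Z$, Theorem~\ref{embed}$(i)$ gives
\begin{equation}\label{almost}
\partial_tP+i[H_0+B,P]=O(E^{-N}).
\end{equation}
By Theorem~\ref{embed}$(iii)$, we have $\|\Pi_{>E_2}e^{\pm X}\Pi_{\le E_1}\|\le Ce^{-z(E_2-E_1)}$, where $zE=E^\eta$. As $\Lambda$ is separating,
\begin{equation}\label{loc}
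(1-P)\Pi_{\le E}\quad\text{and}\quad\Pi_{>4E}P\quad\text{are negligible.}
\end{equation}

We also have $\|(V-B)\Pi_{\le20E}\|\le CE$. So $(1-P)(V-B)P$ differs by a negligible operator from $(1-P)\Pi_{>E}(V-B)\Pi_{\le4E}P$, which is negligible by (A2). Subtracting the adjoint, we see that $[V-B,P]$ is negligible. Thus \eqref{almost} holds with $V$ in place of $B$. Integrating along solutions with data in $D(H_0)$, we obtain
\begin{equation}\label{inv}
\|U(t,s)^*P(t)U(t,s)-P(s)\|\le C|t-s|E^{-N}.
\end{equation}
By \eqref{loc} and \eqref{inv}, the three operators
\[
\Pi_{>4E}U(t,s)\Pi_{\le E},\qquad \Pi_{>4E}U(t,s)P(s)\Pi_{\le E},\qquad \Pi_{>4E}P(t)U(t,s)\Pi_{\le E}
\]
differ by $O(\langle t-s\rangle E^{-N})$, and the last one is negligible.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $Q_i=\mathbf 1(2^{i-1}<H_0\le2^i)$. For $i\ge3$, Theorem C with $E=2^{i-3}$ gives
\[
\|Q_iU(t,s)\psi\|\le\|\Pi_{>2^{i-3}}\psi\|+C_N\langle t-s\rangle2^{-iN}\|\psi\| .
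\]
Let $\mu>0$ and $N>\mu$. We multiply by $2^{i\mu}$, square, and sum over $i$. Since $\sum_i4^{i\mu}\|\Pi_{>2^{i-3}}\psi\|^2\le C\|\psi\|_\mu^2$, we get
\[
\|U(t,s)\psi\|_\mu\le C_\mu\langle t-s\rangle\|\psi\|_\mu .
\]
The power of $\langle t-s\rangle$ does not depend on $\mu$. For $0<\eps<1$, interpolation between this bound at the index $\mu/\eps$ and unitarity on $L^2$ gives \eqref{subpoly}.

Now suppose that $V$ has period $T$. We use the trace class argument of Kato--Rosenblum theory \cite[Section XI.3]{RS}. Take $N=n+1$, and put $U=U(T,0)$ and $P=P(0)=P(T)$. The self-adjoint operator $R=U^*PU-P$ has rank $O(E^n)$. By \eqref{inv}, its trace norm $\|R\|_{\rm tr}$ tends to zero as $E\to\infty$. By \eqref{loc}, $P$ tends strongly to the identity.

Let $\psi$ be a vector whose spectral measure for $U$ has a density bounded by $D$ with respect to $d\theta/2\pi$. Parseval's identity gives $\sum_k|\langle\phi,U^k\psi\rangle|^2\le D\|\phi\|^2$ for every $\phi$. In particular $PU^k\psi\to0$ as $k\to\infty$, since $P$ has finite rank. Telescoping, and then diagonalizing $R$, we find
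\[
\|P\psi\|^2=-\sum_{k\ge0}\langle U^k\psi,RU^k\psi\rangle\le D\|R\|_{\rm tr}.
\]
Letting $E\to\infty$ gives $\psi=0$. Such vectors are dense in the absolutely continuous subspace of $U$, so that subspace is trivial.
\end{proof}

\section{Appendix: symbols, single oscillators, and admissibility}

It remains to prove Proposition~\ref{adm}. The main point is Lemma~\ref{comm}, which controls commutators for an oscillator whose energy may be far below $E$.

\subsection{Symbols acting on eigenfunctions}

We use two standard facts about Weyl quantization \cite[Chapter 4]{Zw}. First, by the Calder\'on--Vaillancourt theorem, $\|\Op(b)\|$ is bounded in terms of the suprema of finitely many derivatives of $b$. Second, since $h_0$ is a polynomial, the symbols of $\Op(b)H_0$ and $H_0\Op(b)$ are $bh_0$ plus finite linear combinations of the terms
\begin{equation}\label{moyal}
(\partial_x^\alpha\partial_\xi^\beta b)(\partial_\xi^\alpha\partial_x^\beta h_0),\qquad|\alpha|+|\beta|\ge1 .
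\end{equation}
Each constant in this Appendix depends on only finitely many seminorms of the symbols involved.

\begin{lem}\label{ell}
Let $b\in S^m$ with $m\ge0$, and let $H_0e=\la e$ with $\|e\|=1$.
\begin{itemize}
\item[(i)] Fix $c>0$. If $|h_0-\la|\ge c(w+\la)$ and $w+\la\ge R\ge1$ on the support of $b$, then $\|\Op(b)e\|\le C_NR^{-N}$ for all $N$.
\item[(ii)] In every case, $\|\Op(b)e\|\le C\la^m$.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Put $b_1=b/(h_0-\la)$. Since $\Op(b_1)(H_0-\la)e=0$, we have $\Op(b)e=\Op(b')e$, where $b'$ is a combination of the terms \eqref{moyal} formed with $b_1$. The support of $b'$ lies in that of $b$. Its symbol estimates are those of $b$, multiplied by $Cw^{1/2}/(w+\la)\le C(w+\la)^{-1/2}$. After $k\ge2m$ repetitions we reach a symbol all of whose derivatives are $O(R^{m-k/2})$.

$(ii)$ Cut $b$ smoothly into a part supported in $w\le5(1+\la)$ and a part supported in $w\ge4(1+\la)$. All derivatives of the first part are $O(\la^m)$, and $(i)$ applies to the second.
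\end{proof}

\subsection{A single oscillator}

In this subsection $n=1$ and $H=H_0$, so that $\gamma=(\ell-1)/(2\ell)$.

Take a Borel sum of the series in \eqref{BS}, subtract $\frac12$, and correct the result near each eigenvalue by a bump of fixed width. The heights of these bumps decrease faster than any power. This gives a smooth real function $f$ with
\[
f(\la(a))=a,\qquad |f^{(q)}(\la)|\le C_q\langle\la\rangle^{1-\gamma-q},\qquad f'(\la)\asymp\la^{-\gamma}\ \text{ for large }\la .
\]
In particular
\begin{equation}\label{gap}
|\la(a)-\la(b)|\ge c\,|a-b|\min(\la(a),\la(b))^\gamma .
\end{equation}
The number operator $\Nop=f(H)$ satisfies $\Nop e_a=ae_a$.

For $F\ge1$ put
\[
\Op_F(u)=\Op\big(u(F^{-1/(2\ell)}x,F^{-1/2}\xi)\big),\qquad \hbar=F^{\gamma-1}.
\]
Up to a unitary dilation, $\Op_F$ is semiclassical Weyl quantization with parameter $\hbar$, and $H/F=\Op_F(h_0)$. Let $\Psi_F$ be the space of operators $\Op_F(u)$ with $u\in C_b^\infty(\RR^2)$, equipped with the seminorms of $u$. We use the following standard results; see \cite[Chapters 7, 8 and 11]{DS} and \cite[Chapters 4, 8, 11 and 14]{Zw}. They hold uniformly in $F$, and uniformly on bounded sets of symbols and of functions $g$.
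\begin{itemize}
\item[(S1)] \emph{Calculus.} $\Psi_F$ is an algebra of bounded operators, and $\hbar^{-1}[\Psi_F,\Psi_F]\subset\Psi_F$. Also $\Op_F(u)\Op_F(u')\in\Psi_F$ if $u$ is a Schwartz function and $u'$ and all its derivatives grow at most linearly.
\item[(S2)] \emph{Functional calculus.} If $g\in C_c^\infty(\RR)$, then $g(H/F)=\Op_F(u)$, with $u$ bounded in the Schwartz space.
\item[(S3)] \emph{Egorov's theorem.} If $g\in C_c^\infty(\RR)$ is real and $|\vartheta|\le2\pi$, then conjugation by $\exp(i\vartheta g(H/F)/\hbar)$ preserves $\Psi_F$.
\end{itemize}

In the next two lemmas, the symbols $u$ and $u_i$ are smooth and supported in a fixed compact subset of $\RR^2$.

\begin{lem}\label{band}
The operator $A=\Op_E(u)$ satisfies $|A_{ab}|\le C_N\langle a-b\rangle^{-N}$ for all $N$. Moreover $A\Pi_{>C_0E}$ is negligible, for a constant $C_0\ge1$ that depends only on $H$ and the compact set.
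\end{lem}

\begin{proof}
The symbol of $A$ is supported where $w\le CE$, so it is bounded in $S^0$. By \eqref{moyal}, the symbol of $(\ad H)^NA$ is bounded in $S^{N\gamma}$. Lemma~\ref{ell}$(ii)$, applied to this operator and to its adjoint, gives
\[
|\la(a)-\la(b)|^N|A_{ab}|\le C_N\min(\la(a),\la(b))^{N\gamma}.
\]
The first claim follows from \eqref{gap}. For the second, Lemma~\ref{ell}$(i)$ gives $\|Ae_b\|\le C_N\la(b)^{-N}$ when $\la(b)>C_0E$, and we sum over $b$.
\end{proof}

\begin{lem}\label{comm}
Let $E^{-\gamma}\le\tau\le E^{-1/10}$, let $A_i=\Op_E(u_i)$, and let $|s_i|\le\tau$. For every $r\ge1$ there are $C$ and $d$ such that
\[
\big\|\big[A_1[s_1],\big[A_2[s_2],\dots,A_r[s_r]\dots\big]\big]\big\|\le C\,\theta^{\,r-1}\prod_i\|u_i\|_{C^d},\qquad \theta=E^{-\frac1{2\ell}}\,\tau^{\frac{\ell}{\ell-1}} .
\]
\end{lem}

\begin{proof}
The case $r=1$ follows from (S1), so let $r\ge2$ and call the commutator $\mathcal C$. We will use only finitely many derivatives of the $u_i$. By multilinearity we may assume that these are bounded by $1$.

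\smallskip
\emph{Energy shells.} Put $E_*=\tau^{-1/\gamma}$, so that $E^{1/5}\le E_*\le E$. At the energy $E_*$ the classical period is comparable to $\tau$. By Lemma~\ref{band}, $\mathcal C\Pi_{>C_0E}$ is negligible. We cover $[0,C_0E]$ by intervals $J_F$, indexed by the numbers $F=2^kE_*\le2C_0E$ with $k\ge0$:
\[
J_{E_*}=[0,E_*],\qquad J_F=(F/2,F]\ \text{ for }F>E_* .
\]
Fix one such $F$, and put
\[
\rho=(F/E)^{1/(2\ell)},\qquad \epsilon=\hbar\,\tau F^\gamma=\tau F^{-1/\ell}.
\]
Then $\hbar\le\epsilon\le1$. Since $E_*^{-1/(2\ell)}=\tau^{1/(\ell-1)}$, we also have $\rho\epsilon\le\theta$. We will show that
\begin{equation}\label{shell}
\|\mathcal C\,\mathbf 1_{J_F}(H)\|\le C\rho^r\epsilon^{r-1}.
\end{equation}
The right side is at most $C\rho\,\theta^{r-1}$, and the sum of $\rho$ over all shells is bounded. So \eqref{shell} implies the lemma.

If $F=E_*$, choose $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[0,2]$. Otherwise choose $\chi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac14,2]$. Put
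\[
\tilde A_i=\rho^{-1}\chi(H/F)\,(A_i-u_i(0))\,\chi(H/F).
\]
We have $\rho^{-1}(A_i-u_i(0))=\Op_F(\tilde u_i)$, where
\[
\tilde u_i(y,\zeta)=\rho^{-1}\big(u_i(\rho y,\rho^\ell\zeta)-u_i(0)\big).
\]
Since $\rho$ is bounded, $\tilde u_i$ grows at most linearly and its derivatives are bounded, uniformly in $\rho$. By (S1) and (S2), the $\tilde A_i$ are bounded in $\Psi_F$.

Let $\tilde{\mathcal C}$ be the nested commutator of the operators $\tilde A_i[s_i]$. Subtracting the constants $u_i(0)$ does not change $\mathcal C$. The indices with $\la(a)\in J_F$ are at distance at least $cF^{1-\gamma}$ from those with $\chi(\la(a)/F)\ne1$. Hence Lemma~\ref{band} and $F\ge E^{1/5}$ show that $(\mathcal C-\rho^r\tilde{\mathcal C})\mathbf 1_{J_F}(H)$ is negligible. Both $\rho$ and $\epsilon$ are bounded below by powers of $E$, so it remains to prove
\begin{equation}\label{goal}
\|\tilde{\mathcal C}\|\le C\epsilon^{r-1}.
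\end{equation}

\emph{The lowest shell.} Let $F=E_*$. Take a real $g\in C_c^\infty(\RR)$ with $g(\la)=\la$ on the support of $\chi$. Then $\tilde A_i[s_i]$ is the conjugate of $\tilde A_i$ in (S3), with $\vartheta=s_iF^\gamma\in[-1,1]$. So it is bounded in $\Psi_F$, and \eqref{goal} follows from (S1).

\smallskip
\emph{The other shells.} Let $F>E_*$. Now $\tau$ may be much longer than the period, and we use a Fourier expansion along the flow of $\Nop$, as in \cite{BGMR,BL1}. Choose a real $\tilde\chi\in C_c^\infty((0,\infty))$ equal to $1$ on the support of $\chi$. The functions $g(\la)=\hbar f(F\la)\tilde\chi(\la)$ form a bounded set in $C_c^\infty(\RR)$, and $g(H/F)/\hbar=\Nop$ on the range of $\chi(H/F)$. By (S3) and (S1), the $2\pi$-periodic curve
\[
\vartheta\mapsto e^{i\vartheta\Nop}\tilde A_ie^{-i\vartheta\Nop}
\]
is bounded in $\Psi_F$, together with all its derivatives. Its Fourier coefficients $\tilde A_i^{(p)}$ are therefore $O(\langle p\rangle^{-N})$ in $\Psi_F$, for every $N$. The coefficient $\tilde A_i^{(p)}$ has \emph{mode} $p$, which means that it sends each $e_a$ to a multiple of $e_{a+p}$.

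Multiply $f^{-1}(x)$ by a fixed cutoff in the variable $\hbar x$, with compact support in $(0,\infty)$. This gives a real function $\tilde\la$ on $\RR$ with $|\tilde\la^{(q)}|\le C_qF\hbar^q$, and with $\tilde\la(a)=\la(a)$ whenever $\la(a)/F$ is in the support of $\chi$. Then
\begin{equation}\label{modes}
\tilde A_i[s_i]=\sum_{p\in\ZZ}\tilde A_i^{(p)}\phi_{i,p}(\Nop),\qquad \phi_{i,p}(x)=e^{is_i(\tilde\la(x+p)-\tilde\la(x))}.
\end{equation}
For $q\ge1$, the $q$th derivative of the phase is at most $C_q|p|\tau F\hbar^{q+1}\le C_q|p|\epsilon^q$. Hence $|\phi_{i,p}^{(q)}|\le C_q\langle p\rangle^q\epsilon^q$ for all $q\ge0$.

Call $A\phi(\Nop)$ \emph{elementary of mode $p$} if $A\in\Psi_F$ has mode $p$ and $\phi^{(q)}=O(\epsilon^q)$ for all $q\ge0$. For such an $A$ and any bounded function $\psi$ we have $\psi(\Nop)A=A\psi(\Nop+p)$. Hence, if $A\phi(\Nop)$ and $A'\psi(\Nop)$ are elementary of modes $p$ and $p'$, then
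\begin{align*}
[A\phi(\Nop),A'\psi(\Nop)]={}&[A,A']\,\phi(\Nop+p')\psi(\Nop)\\
&+A'A\,\big(\phi(\Nop+p')\psi(\Nop)-\phi(\Nop)\psi(\Nop+p)\big).
\end{align*}
By (S1), the first term is $\hbar$ times an elementary operator of mode $p+p'$. By the mean value theorem, the second is $(|p|+|p'|)\epsilon$ times such an operator.

We insert \eqref{modes} into $\tilde{\mathcal C}$ and apply this identity $r-1$ times. The term with modes $p_1,\dots,p_r$ is bounded by $\epsilon^{r-1}$, times a polynomial in the $|p_i|$, times a product of seminorms of the $\tilde A_i^{(p_i)}$. These bounds are summable over the modes, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{adm} for type I}

\emph{Relative boundedness.} Let $m<m'<1$. A dyadic partition of unity gives $v=\sum_{i\ge0}v_i$, with $v_i$ supported in $2^{i-1}\le w\le2^{i+1}$. We have $\|\Op(v_i)\|\le C2^{im}$. By Lemma~\ref{ell}$(i)$, we also have $\|\Op(v_i)\Pi_{\le2^{i-3}}\|\le C_N2^{-iN}$. So the series $\sum_i\Op(v_i)H_0^{-m'}$ converges in norm. The same applies to all time derivatives.

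\smallskip
\emph{Parameters.} Put
\[
\eta=\min\Big(\frac1{20},\frac{m_*-m}9\Big),\qquad K=E^{\frac{\eta}{n(n+1)}},\qquad\delta=E^{\gamma-2\eta},\qquad\tau=\frac{E^\eta}\delta=E^{3\eta-\gamma}.
\]
Since $\gamma\ge\frac14$, the inequalities \eqref{par} hold, and $E^{-\gamma_j}\le\tau\le E^{-1/10}$ for every $j$.

\smallskip
\emph{Localization.} Choose a real $\chi_0\in C_c^\infty((\frac14,9))$ equal to $1$ on $[\frac12,8]$. Put $v_E=v\,\chi_0(h_0/E)$ and $V_E=\Op(v_E)$. Then $v-v_E=v_-+v_+$, where $v_\pm$ are real and bounded in $S^m$, the symbol $v_-$ is supported in $h_0\le E/2$, and $v_+$ is supported in $h_0\ge8E$. We apply Lemma~\ref{ell}$(i)$ and sum over eigenfunctions. This shows that
\[
\Op(v_-)\Pi_{>E},\qquad\Op(v_+)\Pi_{\le4E},\qquad V_E\Pi_{>20E}
\]
are negligible, together with their time derivatives. Taking the adjoint of the first operator, we conclude that $\Pi_{>E}(V-V_E)\Pi_{\le4E}$ is negligible.

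\smallskip
\emph{Separation of variables.} In the variables $(E^{-1/(2\ell_j)}x_j,E^{-1/2}\xi_j)$, the function $E^{-m}v_E$ is supported in a fixed compact set. All its derivatives, including those in time, are bounded uniformly in $E$. Expand it in a Fourier series on a large cube, and multiply by a product of $n$ cutoffs that is supported in the cube and equals $1$ on this compact set. We obtain
\begin{equation}\label{tensor}
V_E(t)=E^m\sum_{\nu\in(\ZZ^2)^n}c_\nu(t)\,\Op_E(u_{\nu_1})\otimes\dots\otimes\Op_E(u_{\nu_n}).
\end{equation}
Here the $j$th factor is quantized with the exponent $\ell_j$, the $u_{\nu_j}$ have a common compact support, and
\[
\|u_{\nu_j}\|_{C^d}\le C_d\langle\nu\rangle^d,\qquad|\partial_t^qc_\nu|\le C_{q,N}\langle\nu\rangle^{-N}.
\]
By Lemma~\ref{band}, $|\partial_t^q(V_E)_{ab}|\le C_{q,N}E^m\langle a-b\rangle^{-N}$.

Define $B$ by keeping the entries of $V_E$ with $\la(a),\la(b)\le20E$ and $|a-b|\le K$, and replacing all the others by zero. Then $B-V_E$ and all its time derivatives are negligible. This proves (A1) and (A2), and it is enough to prove (A3) for $V_E$.

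\smallskip
\emph{Commutators.} Regard each tensor product in \eqref{tensor} as a product of $n$ commuting operators. Expand a nested commutator of $r$ such products by the Leibniz rule. Brackets between operators in different variables vanish. So we obtain a bounded number of products, in which every factor is a single operator or a nested commutator in one variable, and the total number of brackets is $r-1$.

By Lemma~\ref{comm}, each bracket in the $j$th variable gains a factor
\[
E^{-\frac1{2\ell_j}}\tau^{\frac{\ell_j}{\ell_j-1}}\le E^{-\frac1{2L}}\tau^{\frac L{L-1}}\le E^{\gamma-m_*+6\eta}.
\]
In the last inequality we used $m_*=\gamma+\frac1{2L}+\frac{\gamma L}{L-1}$ and $L/(L-1)\le2$. Summing over the Fourier indices, we bound the commutator in (A3) by
\[
CE^m\big(E^{m+\gamma-m_*+6\eta}\big)^{r-1}\le CE^{1-\eta}\big(E^{\gamma-3\eta}\big)^{r-1}=CE^{1-\eta}(\delta E^{-\eta})^{r-1}.
\]
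This is (A3). The construction of $B$ preserves periodicity.\qed

\subsection{Proof of Proposition~\ref{adm} for type II}

We may take $m'=0$. By induction on $N$, the operator $(\ad H_j)^NV$ is a finite sum of terms $W(t,x)\,x_j^\alpha\partial_{x_j}^\beta$, with $W\in C_b^\infty$ and $\frac\alpha{2\ell_j}+\frac\beta2\le\frac N2$. Lemma~\ref{ell}$(ii)$ in the $j$th variable, and the symmetry of $V$, give
\[
|\la_j(a_j)-\la_j(b_j)|^N|V_{ab}|\le C_N\min(\la_j(a_j),\la_j(b_j))^{N/2}.
\]
We use \eqref{gap} and $\frac12-\gamma_j=\frac1{2\ell_j}$, for an index $j$ with $|a_j-b_j|=|a-b|$. This gives
\begin{equation}\label{II}
|V_{ab}|\le C_N\big(\la(b)^{1/(2\ell)}/|a-b|\big)^N\qquad(a\ne b).
\end{equation}
The same bound holds for every time derivative of $V$.

Put $K=E^{1/(2\ell)+\eta}$ and $\delta=K^2$. Since $n^2+n+2<\ell-1$, the inequalities \eqref{par} hold for small $\eta>0$. Define $B$ by keeping the entries of $V$ allowed in (A1). By \eqref{II}, the operator $B-\Pi_{\le20E}V\Pi_{\le20E}$ and all its time derivatives are negligible. Hence $B$ and all its time derivatives are bounded, and (A3) follows from $\delta E^{-\eta}\ge1$.

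Finally, if $\la(b)\le4E$ and $|a-b|\le K$, then $\la(a)\le20E$ for large $E$, by \eqref{taylor}. So $(V-B)\Pi_{\le4E}$ has nonzero entries only where $|a-b|>K$. It is negligible by \eqref{II}, which proves (A2). Again $B$ is periodic if $V$ is.\qed

\end{document}
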